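\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\tileta}{{\widetilde{\eta}}}
\newcommand{\tilk}{{\widetilde{k}}}
\newcommand{\ko}{{k^\circ}}
\newcommand{\koo}{{k^{\circ\circ}}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bK}{{\mathbf K}}
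\newcommand{\chara}{{\rm char}}
\newcommand{\res}{{\rm res}}
\newcommand{\Star}{{\rm Star}}
\newcommand{\op}{{\rm op}}
\newcommand{\id}{{\rm id}}
\newcommand{\divisor}{{\rm div}}
\newcommand{\dlog}{\tfrac{dt}{t}}

\begin{document}

\title[Lifting differential forms in residue characteristic $p$]{Lifting differential forms on Berkovich curves in positive residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Temkin and Tyomkin proved that in residue characteristic zero every tropical reduction datum comes from a curve with a differential form, and asked whether a finer datum is needed in residue characteristic $p$. We construct such a datum, the tropical reduction modulo an ideal, and prove a lifting theorem for it in mixed characteristic, with no restriction on $p$, on the orders of the zeros, or on the slopes. A datum lifts if and only if it can be refined modulo $p^{\delta+1/(p-1)}$. Here $\delta$ is an explicit integer, and $p^\delta$ is at most the largest order of a zero when $\delta>0$. The constant $1/(p-1)$ is optimal for every $p$. In equal characteristic we show that data with $\delta=0$ lift, and that no non-zero ideal suffices for all data with $\delta=1$.
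\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $k$ be an algebraically closed complete non-archimedean field. To a $k$-analytic curve $X$ with a meromorphic form $\omega$, Temkin and Tyomkin \cite{TT} attach a {\em tropical reduction datum}. It consists of a metrized curve complex, a level function on the skeleton, forms $\tileta_x$ on the vertex curves, and a $k$-valued residue function on the edges. When $\chara(\tilk)=0$, their lifting theorem \cite[\S3.3]{TT} says that every datum satisfying a short list of compatibilities arises in this way. It implies the description of the boundary of the strata of differentials found in \cite{BCGGM}.

The case $\chara(\tilk)=p>0$ is posed as an open question in \cite[\S1.4]{TT}, with the suggestion that a lifting theorem may hold only for a finer datum. The aim of this paper is to construct such a datum when $\chara(k)=0$, and to determine how fine it has to be.

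\subsection{Positive residue characteristic}

\subsubsection{Earlier work}\label{earlier}
The closest result known to us is due to Grushevsky, Holmes and M\"oller \cite{GHM}. Building on \cite{CGHMS}, they define the stack of multi-scale differentials over $\ZZ$. They prove that it is smooth with normal crossings boundary at all primes $p>M^+$, where $M^+$ is the sum of the orders of the zeros, see \cite[Theorem~1.2]{GHM}, and they give examples of singularities at smaller primes. The residue map for forms on $\PP^1$ with one zero is studied in positive characteristic in \cite{FR}. In other directions, Brezner \cite{Br} extended the results of \cite{TT} to $q$-differentials, and a lifting theorem for wild covers of degree $p$ was proved by Brezner and Temkin \cite{BT}.

\subsubsection{The obstruction}
For small $p$ the lifting theorem is false. The form $dz/z^p(z-1)^2$ has residue $-p$ at $z=1$. Hence its reduction has no residues, while every lift to characteristic zero with the same orders of zeros and poles has non-zero residues. This obstruction is not visible over $\tilk$ or modulo $p$, but it is visible modulo $p^2$. We show that every obstruction appears modulo an explicit power of $p$.

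\subsection{Outline of the paper}

\subsubsection{Reduction modulo an ideal}
In \S\ref{sec:red} we define a {\em refinement} of a datum $\gamma$ modulo an ideal $I\subset\ko$. It is a deformation of the vertex curves and of their forms over $\ko/I$, subject to a linear matching condition along each edge. For $I=\koo$ one recovers the datum of \cite{TT}, together with a choice of coordinates. We also attach to $\gamma$ an integer $\delta\ge0$, its {\em depth}. It is zero if $\chara(\tilk)=0$ or if all zeros of the forms $\tileta_x$ have order less than $p$. Otherwise, $p^\delta$ is at most the largest order of such a zero.

\subsubsection{Main results}
Theorem~\ref{thm:lifting} describes the refinements that come from actual pairs $(X,\omega)$. In mixed characteristic it gives
$$\gamma\text{ lifts}\quad\Longleftrightarrow\quad\gamma\text{ admits a refinement modulo }p^{\,\delta+\frac1{p-1}}.$$
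The modulus does not depend on the genus, on the lengths of the edges or on the residues. By Theorem~\ref{thm:optimal}, the exponent cannot be lowered to $\delta$ for any $\delta\ge1$, and $\frac1{p-1}$ cannot be replaced by a smaller constant. When the edges are long, liftability can be checked one vertex at a time (Theorem~\ref{thm:local}). For trivalent complexes of rational curves it then amounts to one explicit equation at each vertex with two poles (Corollary~\ref{cor:trivalent}).

\subsubsection{The methods}
As in \cite{BT} and \cite{TT}, we patch lifts of the vertices along annuli. In \cite{TT} the patching rests on a normal form on an annulus, which is not available in residue characteristic $p$. Instead, we correct all the local forms and all the gluing maps at once. The linearized problem can be solved after dividing by $p^\delta$, whatever the lengths of the edges are (Proposition~\ref{prop:linear}). An exact error term is then absorbed by a change of coordinate. This is Moser's trick \cite{Mo}, see \cite{CP} for another $p$-adic version, and it works inside the disc of convergence of the $p$-adic exponential. Lang's isogeny \cite{La} lets us reach the boundary of that disc.

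\subsubsection{Comparisons}
Data of depth zero lift unconditionally. This case contains the lifting theorem of \cite{TT}, and it covers the range of primes in \S\ref{earlier}, see Remark~\ref{rem:range}. The main content of the paper is the case of positive depth. That approximate solutions of high enough precision give exact ones is a general principle, going back to Greenberg \cite{Gr}. The point here is that the required precision is uniform, explicit and optimal.

\subsubsection{Open questions}
In equal characteristic $p$ and positive depth we prove only negative results: no non-zero ideal is sufficient, and liftability cannot be checked at the vertices. We do not have a lifting criterion in that case. In mixed characteristic, $\frac1{p-1}$ is optimal as a constant independent of $\delta$. For an individual $\delta\ge1$ we determine the best integer exponent, which is $\delta+1$, but not the best real one.

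\subsection{Notation and convention}
The field $k$ is algebraically closed, complete and non-trivially valued, and $|c|=10^{-\nu(c)}$. We set $p=\chara(\tilk)\ge0$, with the convention $p^0=1$. An {\em ideal} is a non-zero proper ideal of $\ko$. In mixed characteristic we fix $\varpi\in k$ with $\varpi^{p-1}=p$.

We use the terminology of \cite{TT}. A {\em nice} curve is a connected, compact, separated, quasi-smooth, strictly $k$-analytic curve. The set $E=E(\Gamma)$ consists of the bounded edges of a tropical curve $\Gamma$, each taken with both orientations $e$ and $e^\op$, and of the legs, which are oriented towards their ends of type $1$. By a vertex we mean a vertex of type $2$, and $\Star(x)$ is the set of $e\in E$ with tail $x$. We assume that $E\ne\emptyset$; this can always be arranged by adding a leg.

\section{Tropical reduction modulo an ideal}\label{sec:red}

\subsection{The datum over the residue field}
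Let $\CC=(\Gamma,(C_x),(p_e))$ be a metrized curve complex with boundary, see \cite{AB} and \cite[\S2.2]{TT}. Thus $\Gamma$ is connected, the lengths $|e|$ of its bounded edges lie in $\nu(k^\times)$, and $C_x$ is a smooth connected $\tilk$-curve with distinct points $p_e$, $e\in\Star(x)$. We call $x$ {\em inner} if $C_x$ is proper. A {\em level function} is a continuous function $\ell$ that takes values in $\nu(k^\times)$ at the vertices and has a constant integer slope $-n_e$ along each $e\in E$.

The group $(\ko)^\times$ is divisible, so we can fix a homomorphism $\sigma\colon\nu(k^\times)\to k^\times$ that splits $\nu$. Set $c_x=\sigma(-\ell(x))$, and set $\pi_e=\sigma(|e|)$ for bounded $e$. If $e$ goes from $x$ to $y$, then
\begin{equation}\label{eq:scale}
c_y=c_x\pi_e^{n_e}.
\end{equation}

\begin{defin}
A {\em tropical reduction datum} $\gamma$ consists of $\CC$, $\ell$, non-zero meromorphic forms $\tileta_x$ on the curves $C_x$, and a function $\Re\colon E\to k$, such that:
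\begin{enumerate}
\item $\divisor(\tileta_x)=\sum_{e\in\Star(x)}(n_e-1)p_e$;
\item for $e\in\Star(x)$, the element $\Re(e)/c_x$ lies in $\ko$ and reduces to $\res_{p_e}(\tileta_x)$;
\item $\Re(e^\op)=-\Re(e)$, and $\sum_{e\in\Star(x)}\Re(e)=0$ for inner $x$;
\item $\Re(e)=0$ if $e$ is a leg with $n_e>0$.
\end{enumerate}
\end{defin}

This is the notion of \cite[\S3.1]{TT}, with the graded forms written as $\tileta_x\otimes\widetilde{c}_x$ and with the implicit conditions spelled out. A {\em lift} of $\gamma$ is a nice curve $X$ with a meromorphic form $\omega$ and a skeleton containing $\divisor(\omega)$, with the following properties: the associated complex is $\CC$, the K\"ahler norm satisfies $\log\|\omega\|=\ell$ on the skeleton, $c_x^{-1}\omega$ reduces to $\tileta_x$ at $x$, and the residue of $\omega$ along $e$ is $\Re(e)$.

\begin{defin}
Let $Z_x$ be the divisor of zeros of $\tileta_x$. If $p>0$, the {\em depth} of $\gamma$ is the least $\delta\ge0$ such that
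$$H^0\big(C_x,\CO(\lfloor Z_x/p^{\delta+1}\rfloor)\big)=\tilk\quad\text{for all inner vertices }x.$$
If $p=0$, the depth is $0$.
\end{defin}

\subsection{Refinements}
Consider a family of series
$$\beta_e=\sum_{i\in\ZZ}b_{e,i}\,t^{n_e+i}\dlog,\qquad e\in E,$$
with coefficients in a $\ko$-algebra. We call it {\em matching} if $b_{e,-i}=0$ for all legs $e$ and all $i>0$, and
\begin{equation}\label{eq:match}
b_{e,-i}=-\pi_e^i\,b_{e^\op,i}\quad\text{for all bounded }e\text{ and all }i\ge0.
\end{equation}
Suppose that the coefficients form a bounded subset of $k$, and that $e$ goes from $x$ to $y$. By \eqref{eq:scale}, condition \eqref{eq:match} for $e$ and $e^\op$ says that $c_x\beta_e$ and $c_y\beta_{e^\op}$ are the expansions of a single form on the annulus $|\pi_e|<|t|<1$ in the coordinates $t$ and $\pi_e/t$.

\begin{defin}
Let $I$ be an ideal and $R=\ko/I$. A {\em refinement of $\gamma$ modulo $I$} consists of the following objects for each vertex $x$:
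\begin{enumerate}
\item a smooth $R$-curve $C_{x,I}$ deforming $C_x$, and sections deforming the points $p_e$, which we still denote by $p_e$;
\item a formal coordinate $t_e$ along each of these sections;
\item a regular form $\eta_x$ on $C_{x,I}\setminus\bigcup p_e$ that deforms $\tileta_x$.
\end{enumerate}
We require that the expansions of the forms $\eta_x$ in the coordinates $t_e$ be a matching family, and that $\res_{p_e}(\eta_x)=\Re(e)/c_x$ in $R$.
\end{defin}

A refinement modulo $I$ can be truncated modulo any larger ideal. In essence, it is a logarithmic differential over $R$ of the kind studied in \cite{CGHMS} and \cite{GHM}, written in coordinates and with all its residues prescribed. We will not use this interpretation.

\begin{lem}\label{lem:long}
Assume that $\pi_e\in I$ for all bounded $e$. Then $\gamma$ admits a refinement modulo $I$ if and only if each $(C_x,(p_e),\tileta_x)$ has a deformation over $\ko/I$ with $\divisor(\eta_x)=\sum(n_e-1)p_e$ and $\res_{p_e}(\eta_x)=\Re(e)/c_x$. In particular, every datum admits a refinement modulo $\koo$.
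\end{lem}
\begin{proof}
The matching conditions with $i>0$ are now equivalent to the condition on the divisor. The remaining ones are the equalities of units $b_{e,0}=-b_{e^\op,0}$. If $n_e=0$, this follows from $\Re(e^\op)=-\Re(e)$. Otherwise it is achieved by rescaling $t_e$, because $(\ko/I)^\times$ is divisible.
\end{proof}

\subsection{The reduction of a lift}\label{sec:reduction}
Let $\omega\ne0$ be a meromorphic form on a nice curve $X$, and let $\Gamma$ be a skeleton containing $\divisor(\omega)$. For each bounded $e$ identify the corresponding open annulus with $|\pi_e|<|t_e|<1$, so that $|t_e|\to1$ at the tail and $t_et_{e^\op}=\pi_e$. For each leg identify the corresponding disc with $|t_e|<1$, so that the leg ends at the origin.

Let $X_x$ be the affinoid that retracts onto the vertex $x$. Take its union with the thin annuli $\rho<|t_e|<1$, $e\in\Star(x)$, and attach the discs $|t_e|<1$ along them. In the resulting curve the complement of $x$ is a disjoint union of open discs. So this curve has a smooth formal model with closed fiber $C_x$, with sections $t_e=0$ and with formal coordinates $t_e$. The complement of the sections has generic fiber $X_x$, and $c_x^{-1}\omega$ is a nowhere vanishing form on it. Reducing all this modulo $I$ gives the {\em reduction of $(X,\omega)$ modulo $I$} with respect to the coordinates $t_e$.

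\begin{prop}\label{prop:reduction}
In any characteristic, $(X,\Gamma,\omega)$ is a lift of a tropical reduction datum $\gamma$, and its reductions modulo $I$ are refinements of $\gamma$.
\end{prop}
\begin{proof}
Since $\omega$ has no zeros or poles on the annulus or the punctured disc of $e\in\Star(x)$, the Laurent series of $c_x^{-1}\omega$ has a dominant term $b_{e,0}t_e^{n_e}\frac{dt_e}{t_e}$, and $|b_{e,i}|\le|b_{e,0}|=1$. These series form a matching family, and they reduce to the expansions of $\eta_x$. This gives all the conditions except for the vanishing of the sum of the residues at an inner vertex $x$. In that case the curve constructed above is proper, hence algebraic. The algebraic forms with poles only at the points $t_e=0$ are dense in $\Omega(X_x)$, and the residues are continuous. So the claim follows from the residue theorem.
\end{proof}

\section{The main results}
The results are stated here and proved in Sections~\ref{sec:proofs} and~\ref{sec:optimal}.

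\subsection{Lifting}

\begin{thm}\label{thm:lifting}
Let $\gamma$ be a tropical reduction datum of depth $\delta$, and let $J$ be an ideal. Assume that either $\delta=0$, or $k$ has mixed characteristic and $J\subseteq\varpi\ko$. Then a refinement of $\gamma$ modulo $J$ is a reduction of a lift of $\gamma$ if and only if it is the truncation of a refinement modulo $p^\delta J$.
\end{thm}

We apply this with $J=\koo$, using Lemma~\ref{lem:long}, and with $J=\varpi\ko$.

\begin{cor}\label{cor:lifting}
(i) In any characteristic, every datum of depth zero lifts.

(ii) In mixed characteristic, the following are equivalent for a datum $\gamma$ of depth $\delta$: (a) $\gamma$ lifts; (b) $\gamma$ admits a refinement modulo $p^{\delta+1}$; (c) $\gamma$ admits a refinement modulo $p^\delta\varpi$.
\end{cor}

\begin{rem}\label{rem:range}
Suppose that $\gamma$ has no boundary, and let $M^+$ be the sum of the positive numbers $n_e-1$ over the legs. Let $e\in\Star(x)$ be a bounded edge with $n_e>0$. Among the vertices of level less than $\ell(x)$, take the connected component containing the head of $e$. Adding up the degrees of the forms on this component gives $n_e-1\le M^+$. So $\gamma$ has depth zero whenever $p>M^+$.
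\end{rem}

\subsection{Optimality}

\begin{thm}\label{thm:optimal}
Let $p>0$.

(i) If $\chara(k)=0$, then for each $\delta\ge1$ there is a datum of depth $\delta$ that admits a refinement modulo $p^\delta$ and does not lift.

(ii) If $\chara(k)=0$ and $a\in\ko$ satisfies $|a|>|\varpi|$, then for each large enough $\delta$ there is a datum of depth $\delta$ that admits a refinement modulo $p^\delta a$ and does not lift.

(iii) If $\chara(k)=p$, then for each ideal $I$ there is a datum of depth $1$ that admits a refinement modulo $I$ and does not lift. Only its residue function depends on $I$.
\end{thm}

\subsection{Long edges}
For a vertex $x$, let $\gamma_x$ be the one-vertex datum obtained by turning all $e\in\Star(x)$ into legs. We define its residue function by replacing the values $\Re(e)$ with $n_e>0$ by zero, and adding their sum to the value on one chosen edge with $n_e\le0$, if there is such an edge. This is a datum, since $\Re(e)\in c_x\pi_e\ko$ for each bounded $e$ with $n_e>0$ by \eqref{eq:scale}.

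\begin{thm}\label{thm:local}
(i) Let $k$ be of mixed characteristic, and let $\gamma$ be a datum of depth $\delta$ whose bounded edges have length at least $(\delta+\frac1{p-1})\nu(p)$. Then $\gamma$ lifts if and only if $\gamma_x$ lifts for every inner vertex $x$.

(ii) Let $p>0$ and $\delta\ge1$, and let $\lambda\in\nu(k^\times)$ satisfy $0<\lambda<\delta\nu(p)$, where $\nu(p)=\infty$ if $\chara(k)=p$. There is a datum $\gamma$ of depth $\delta$ with one bounded edge, of length $\lambda$, such that all $\gamma_x$ lift and $\gamma$ does not.
\end{thm}

\begin{cor}\label{cor:trivalent}
In the situation of Theorem~\ref{thm:local}(i), assume that each $C_x$ is $\PP^1$ with three marked points. If $\tileta_x$ has two poles, choose a coordinate in which the marked points are $0,1,\infty$ and $\tileta_x=u_xz^{-b}(1-z)^{-b'}dz$ with $b,b'\ge1$, and let $e_x$ be the edge at $z=0$. Then $\gamma$ lifts if and only if for each such $x$ the element
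$$\binom{b+b'-2}{b-1}^{-1}\frac{\Re(e_x)}{c_x}$$
lies in $\ko$ and reduces to $u_x\in\tilk^\times$.
\end{cor}

\section{Proofs}\label{sec:proofs}

\subsection{Changes of coordinate on a thin annulus}
For a Laurent series $f=\sum_{i\in\ZZ}a_it^i$ over $k$ and $0<\rho<1$, set
$$\|f\|_\rho=\sup_i|a_i|\rho^{\min(i,0)}.$$
This is the supremum norm on the annulus $\rho<|t|<1$, and the series of finite norm form a Banach algebra. Let $\CR$ be the union of these algebras over all $\rho$. For $f\in\CR$ we set
$$\|f\|=\sup_i|a_i|=\lim_{\rho\to1}\|f\|_\rho.$$
The norms of a form $g\dlog$ are those of $g$, and the norm of a finite family is the maximum of the norms. We call $g\in\CR^\times$ {\em unimodular} if $\|g\|=\|g^{-1}\|=1$. The elements of $t^n\ko[[t]]^\times$ are unimodular, and unimodularity is preserved by adding an element of norm less than $1$.

Let $w\in\CR$ with $\|w\|<1$. Then $t\mapsto t(1+w)$ is an automorphism of the annulus $\rho<|t|<1$ for $\rho$ close to $1$. We denote the pullback of $\xi=g\dlog$ by $\xi^w$. Let $D=t\frac d{dt}$. The operator $\binom Dj$ multiplies $t^i$ by the integer $\binom ij$, so it does not increase the norms. We have
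\begin{equation}\label{eq:pull}
\xi^w=\Big(\sum_{j\ge0}w^j\tbinom Djg\Big)\Big(1+\frac{Dw}{1+w}\Big)\dlog=\xi+d(gw)+\cdots,
\end{equation}
where the omitted terms have degree at least two in $w$ and $Dw$. If $\chara(k)=0$, then
\begin{equation}\label{eq:theta}
\xi^w=\xi+d\Theta_g(w),\qquad\text{where }\ \Theta_g(w)=\sum_{j\ge1}g_j\frac{w^j}j,\quad g_j=\tbinom{D-1}{j-1}g.
\end{equation}
Indeed, for $g=t^i$ the series $\Theta_g(w)$ equals $t^i((1+w)^i-1)/i$, or $\log(1+w)$ if $i=0$. Note that $g_1=g$ and $\|g_j\|_\rho\le\|g\|_\rho$. The forms $\xi$ and $\xi^w$ have the same residue in any characteristic: in each degree in $w$ this is an identity with integer coefficients, and it holds in characteristic zero by \eqref{eq:theta}.

In mixed characteristic we will use the elementary estimate
\begin{equation}\label{eq:j}
|\varpi^{j-1}/j|\le1,\quad\text{with equality only for }j=1\text{ and }j=p.
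\end{equation}

\begin{lem}\label{lem:moser}
Let $k$ be of mixed characteristic, and let $g,w,h\in\CR$ with $g$ unimodular, $\|w\|<1$ and $\|h\|<|\varpi|$. Then there is $v\in\CR$ such that $\|v\|\le\|h\|$ and $\Theta_g(w+v)=\Theta_g(w)+h$.
\end{lem}
\begin{proof}
Expanding in $v$ gives
$$\Theta_g(w+v)-\Theta_g(w)=\sum_{j\ge1}G_j\frac{v^j}j,\qquad G_j=\sum_{l\ge j}\tbinom{l-1}{j-1}g_lw^{l-j}.$$
For $\rho$ close to $1$ we have $\|G_j\|_\rho\le\|g\|_\rho$. Also, $G_1$ is unimodular because $\|G_1-g\|<1$. We need a fixed point of the map
$$v\mapsto G_1^{-1}\Big(h-\sum_{j\ge2}G_jv^j/j\Big).$$
Set $s_\rho=\|G_1^{-1}h\|_\rho$ and $m_\rho=\|G_1^{-1}\|_\rho\|g\|_\rho$. As $\rho\to1$ these tend to $\|h\|$ and $1$, so eventually $m_\rho s_\rho<|\varpi|$. By \eqref{eq:j}, the map then preserves the ball $\|v\|_\rho\le s_\rho$ and contracts it by the factor $m_\rho s_\rho/|\varpi|$. The fixed point is the limit of the iterates of $0$, so it does not depend on $\rho$. Letting $\rho\to1$ gives $\|v\|\le\|h\|$.
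\end{proof}

\subsection{The linearized problem}\label{sec:linear}
Fix a datum $\gamma$ of depth $\delta$. Suppose that for each vertex $x$ we are given a smooth proper $\ko$-curve $\CY_x$ lifting the smooth compactification $\overline C_x$ of $C_x$, sections $p_e$ with formal coordinates $t_e$, and a section through each point of $\overline C_x\setminus C_x$. Let $\CY_x^0$ be the complement of all these sections. It is affine. Let $U_x(\rho)$ be obtained from the analytic generic fiber of $\CY_x$ by removing the discs $|t_e|\le\rho$ and the residue discs of the points of $\overline C_x\setminus C_x$. We use three spaces:
\begin{itemize}
\item $\bF$ consists of the families $(\theta_e)_{e\in E}$ with $\theta_e\in\CR\dlog$ and $\sum_{e\in\Star(x)}\res(\theta_e)=0$ for all inner $x$;
\item $\bA\subseteq\bF$ consists of the families obtained by expanding, in the coordinates $t_e$, regular forms $\alpha_x$ on the curves $U_x(\rho)$ for some $\rho<1$;
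\item $\bB\subseteq\bF$ consists of the matching families all of whose residues vanish.
\end{itemize}
A linear operator $L$ is {\em $c$-bounded} if there are $C$ and $\rho_0<1$ such that $\|L\theta\|_\rho\le c\rho^{-C}\|\theta\|_\rho$ for all $\theta$ and all $\rho_0<\rho<1$. This implies $\|L\theta\|\le c\|\theta\|$. A {\em monomial} is a family equal to $t^i\dlog$ at one edge and to zero at all the others. It is {\em shallow} if $p^{\delta+1}\nmid i$; for $p=0$ this means that $i\ne0$.

\begin{prop}\label{prop:linear}
There are a subspace $\bK\subset\bF$ spanned by finitely many shallow monomials, and $1$-bounded operators $A\colon\bF\to\bA$, $B\colon\bF\to\bB$ and $K\colon\bF\to\bK$, such that $A+B+K=\id$.
\end{prop}
\begin{proof}
Set $n_e^+=\max(n_e,1)$, and call a family {\em high} if its $e$-component lies in $t^{n_e^+}k[[t]]\dlog$ for every $e$.

{\em Step 1: one vertex.} Let $Q_x$ be the quotient of $\bigoplus_{e\in\Star(x)}\ko(\!(t)\!)\dlog$ by the high families and by the expansions of the forms in $\Omega(\CY_x^0)$. Then $Q_x$ is the first cohomology group of $\Omega(-\CZ_x)$ on $\CY_x^0\cup\bigcup p_e$, where $\CZ_x=\sum(n_e^+-1)p_e$. If $x$ is not inner, this scheme is affine and $Q_x=0$.

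Let $x$ be inner, and let $P_x$ be the kernel of the sum of the residues $Q_x\to\ko$. It is a direct summand of $H^1(\CY_x,\Omega(-\CZ_x))$, hence it is finitely generated. By base change and Serre duality, the pairing $\sum_e\res(f\theta_e)$ identifies $P_x\otimes\tilk$ with the dual of $H^0(C_x,\CO(Z_x))/\tilk$. Suppose that $f\in H^0(C_x,\CO(Z_x))$ is orthogonal to all shallow monomials. Then its expansion at $p_e$ involves only exponents divisible by $p^{\delta+1}$. If $p=0$, it is constant. If $p>0$, then $f=h^{p^{\delta+1}}$ with $h\in H^0(C_x,\CO(\lfloor Z_x/p^{\delta+1}\rfloor))$, and $f$ is constant by the definition of the depth. By Nakayama's lemma, finitely many shallow monomials generate $P_x$. Let $\bK$ be the span of these generators for all inner $x$.

Let $\mu$ run through the monomials with $i<n_e^+$, with one modification: at each inner vertex, the monomials with $i=0$ are replaced by their differences with a fixed one of them. By the above we can write
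$$\mu=\alpha_\mu+\kappa_\mu+\chi_\mu,$$
where $\alpha_\mu\in\Omega(\CY_x^0)$, $\kappa_\mu\in\bK$ and $\chi_\mu$ is high. All three terms have coefficients in $\ko$ and are supported at the same vertex $x$ as $\mu$. Their norms $\|\ \|_\rho$ are at most $\rho^{-C}\|\mu\|_\rho$, with $C$ depending only on $\bK$. This is clear for $\kappa_\mu$ and $\chi_\mu$, and it follows for $\alpha_\mu$.

Each $\theta\in\bF$ is uniquely the sum of a high family and a series $\sum\theta_\mu\mu$, and $|\theta_\mu|\,\|\mu\|_\rho\le\|\theta\|_\rho$. If $\|\theta\|_\rho$ is finite, then $\sum\theta_\mu\alpha_\mu$ converges uniformly on $U_x(\rho')$ for every $\rho'>\rho$, and the other two series converge as well. We obtain a decomposition $\id=A_0+K_0+T$ into $1$-bounded operators with values in $\bA$, in $\bK$ and in the high families. These operators act separately at each vertex.

{\em Step 2: the edges.} For a high family $\chi_e=\sum_{i\ge0}b_{e,i}t^{n_e+i}\dlog$, define $\chi'$ to be zero on the legs, and set
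$$\chi'_{e^\op}=-\sum_{i\ge0}\pi_e^ib_{e,i}\,t^{-n_e-i}\dlog$$
for bounded $e$. The family $\chi+\chi'$ is matching. Neither $\chi$ nor $\chi'$ has residues, because $b_{e,i}=0$ unless $n_e+i\ge1$. Set $L\theta=(T\theta)'$. Then $T+L$ takes values in $\bB$, and
$$\id+L=A_0+(T+L)+K_0.$$
It remains to show that $\id+L$ has a $1$-bounded inverse.

Write $L=L_0+L_1$, where $L_0$ collects the terms with $i=0$. The operator $L_0$ is $1$-bounded, and $L_1$ is $c$-bounded for $c=\max|\pi_e|<1$. A term with $i=0$ occurs only if $n_e>0$, that is, only if the head of $e$ has a lower level than its tail. Hence $L_0^m=0$, where $m$ is the number of vertices, and so $L^m$ is $c$-bounded. Therefore $\sum_j(-L)^j$ converges for $\rho$ close to $1$, and its sum is $1$-bounded.
\end{proof}

\subsection{The patching equation}
We keep the notation of \S\ref{sec:linear}. Operations on families are performed componentwise.

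\begin{prop}\label{prop:solve}
Let $a\in\koo$. If $\delta>0$, assume that $\chara(k)=0$ and $|a|\le|\varpi|$. Let $\eta\in\bA$ and $\xi=(g_e\dlog)\in\bF$, where all $g_e$ are unimodular, and assume that $\|\eta-\xi\|\le|p^\delta a|$. Then there are $\alpha\in\bA$, $\beta\in\bB$ and $w\in\CR^E$, of norms at most $|a|$, such that
\begin{equation}\label{eq:patch}
\eta-\alpha=(\xi+\beta)^w.
\end{equation}
\end{prop}
\begin{proof}
A shallow monomial equals $d(t^i/i)$, and $|i|\ge|p^\delta|$. Hence $K=d\circ F$ for a $|p^{\delta}|^{-1}$-bounded operator $F\colon\bF\to\CR^E$. Set $\theta_0=\eta-\xi$.

{\em Case 1: $\delta=0$.} We look for a solution of the form $\alpha=A\theta$, $\beta=B\theta$, $w=F\theta/g$ with $\theta\in\bF$. Then \eqref{eq:patch} becomes
$$\theta=\theta_0-N(\theta),\qquad\text{where }N(\theta)=(\xi+\beta)^w-\xi-\beta-d(gw).$$
The family $N(\theta)$ has no residues, so it lies in $\bF$. By \eqref{eq:pull}, it is a sum of multilinear expressions of degree at least two in $\beta$, $w$ and $Dw$, with operator norms at most $\|g\|_\rho$. Moreover, $\beta$, $w$ and $Dw$ depend linearly on $\theta$, with bounds on their operator norms that tend to $1$ as $\rho\to1$. Since $\|\theta_0\|<1$, for $\rho$ close to $1$ the map $\theta\mapsto\theta_0-N(\theta)$ is a contraction of the ball $\|\theta\|_\rho\le\|\theta_0\|_\rho$. Its fixed point does not depend on $\rho$, and so it satisfies $\|\theta\|\le|a|$.

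{\em Case 2: $\delta>0$.} Set $\alpha=A\theta_0$, $\beta=B\theta_0$ and $f=F\theta_0$. They have norms at most $|a|$, and
\begin{equation}\label{eq:exact}
\eta-\alpha=\xi+\beta+df.
\end{equation}
Write $\xi+\beta=g'\dlog$. Then $\|g'-g\|<1$, so $g'$ is unimodular. By \eqref{eq:theta} it suffices to solve $\Theta_{g'}(w)=f$. If $\|f\|<|\varpi|$, this is done by Lemma~\ref{lem:moser}, applied at $w=0$.

There remains the case $\|f\|=|a|=|\varpi|$, in which we first modify \eqref{eq:exact}. Let $H$ be the quotient of the closed unit ball of $\CR^E$ by the open one. It is a $\tilk$-algebra. Let $H_0\subseteq H$ be the subspace of the classes of those $f_1$ for which $K(df_1)=0$. Any $\dim\bK+1$ elements of the closed unit ball have a linear combination that is killed by $K\circ d$ and whose largest coefficient is $1$. So $H_0$ has finite codimension. Choose a complement $V$, and let ${\rm pr}\colon H\to V$ be the projection along $H_0$. The map
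$$V\to V,\qquad v\mapsto v+{\rm pr}(g_pg^{-p}v^p)$$
is the sum of the identity and a $p$-linear map. Thus it is an \'etale endomorphism of the vector group $V$, and hence it is surjective. Choose a preimage $v$ of ${\rm pr}(f/\varpi)$ and lift $v/g$ to $u\in\CR^E$. Then there is $f_1$ such that
$$\|u\|,\|f_1\|\le1,\qquad K(df_1)=0,\qquad\|gu+g_pu^p-f/\varpi-f_1\|<1.$$

Replace $\alpha$, $\beta$ and $f$ by $\alpha-\varpi A(df_1)$, $\beta-\varpi B(df_1)$ and $f+\varpi f_1$, and redefine $g'$ accordingly. Equation \eqref{eq:exact}, the bounds by $|a|$ and the inequality $\|g'-g\|<1$ still hold. By \eqref{eq:j},
$$\|\Theta_{g'}(\varpi u)-\varpi(gu+g_pu^p)\|<|\varpi|,$$
and therefore $\|f-\Theta_{g'}(\varpi u)\|<|\varpi|$. Lemma~\ref{lem:moser}, applied at $\varpi u$, gives $w$ with $\|w\|\le|\varpi|$ and $\Theta_{g'}(w)=f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lifting}}
Necessity follows from Proposition~\ref{prop:reduction}. For the converse, fix a refinement modulo $I=p^\delta J$.

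\subsubsection{Lifting the vertices}
If $x$ is inner, then $C_{x,I}$ lifts to a smooth proper $\ko$-curve $\CY_x$, because the moduli stack of smooth proper curves is smooth and $\ko$ is henselian. Otherwise, let $\CY_x$ be any lift of $\overline C_x$. A smooth affine curve has a unique smooth deformation over $\ko/I$, up to isomorphism, so $C_{x,I}$ is an open subscheme of $\CY_x\otimes\ko/I$. Lift the sections and the formal coordinates, and choose sections through $\overline C_x\setminus C_x$. We are now in the situation of \S\ref{sec:linear}.

Since $\CY_x^0$ is affine, $\eta_x$ lifts to a regular form on it, which we denote by the same symbol. By the residue theorem, the expansions $\eta_e=\sum b_{e,i}t^{n_e+i}\dlog$ of these lifts form an element $\eta\in\bA$.

\subsubsection{Lifting the edges}
We define a matching family $\xi$ with coefficients $b'_{e,i}\in\ko$. For each bounded edge choose an orientation $e$ with $n_e\le0$. For these $e$ and for the legs, set $b'_{e,i}=b_{e,i}$ for $i\ge0$, with one exception: if $n_e\le0$, set $b'_{e,-n_e}=\Re(e)/c_x$, where $x$ is the tail. For the chosen bounded $e$ also set $b'_{e^\op,i}=b_{e^\op,i}$ for $i>0$. The matching conditions determine the remaining coefficients.

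Then $\res(\xi_e)=\Re(e)/c_x$ for every $x$ and every $e\in\Star(x)$, so $\xi\in\bF$. Each $b'_{e,0}$ is a unit, so $\xi_e/\dlog$ is unimodular. By the definition of a refinement, the coefficients of $\eta-\xi$ lie in $I$. Only finitely many of those with positive index are non-zero, and the others tend to zero. So the largest absolute value is attained, and $\|\eta-\xi\|\le|p^\delta a|$ for some $a\in J$.

\subsubsection{The patching}
Let $\alpha,\beta,w$ be given by Proposition~\ref{prop:solve}. For a bounded edge take the annulus $|\pi_e|<|\tau_e|<1$, with $\tau_e\tau_{e^\op}=\pi_e$, and for a leg take the disc $|\tau_e|<1$. Since $\xi+\beta$ is matching, the series $c_x(\xi_e+\beta_e)$, evaluated at $\tau_e$, define a form on each of these pieces. The term of degree $n_e$ is dominant, because the coefficients of $\xi+\beta$ lie in $\ko$, those with $i=0$ are units, and \eqref{eq:match} holds. So these forms have no zeros or poles, except possibly at the ends of the legs, where their order is $n_e-1$. Their norms on the skeletons are $10^\ell$, and their residues are $\Re(e)$.

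Choose $\rho$ so close to $1$ that $\rho^2>|\pi_e|$ for all bounded $e$, $\|w\|_\rho<1$, and all $\alpha_x$ are defined on $U_x(\rho)$. Glue $U_x(\rho)$ to the piece of each $e\in\Star(x)$ along $\rho<|t_e|<1$ by setting $\tau_e=t_e(1+w_e(t_e))$. The result is a nice curve $X$ with skeleton $\Gamma$ and complex $\CC$. By \eqref{eq:patch}, the forms on the edges agree with the forms $c_x(\eta_x-\alpha_x)$, so they define a meromorphic form $\omega$ on $X$.

The affinoid $X_x$ is the generic fiber of the formal completion of $\CY_x^0$. The norm of $\alpha_x$ on $X_x$ is its norm at $x$, which equals $\|\alpha_e\|\le|a|$ for $e\in\Star(x)$. So $c_x^{-1}\omega\equiv\eta_x$ modulo $J$. In particular, $\omega$ has no zeros on $X_x$, and $(X,\omega)$ is a lift of $\gamma$.

Finally, $\|w\|\le|a|$, so the expansions of a power-bounded function on $X_x$ in $t_e$ and in $\tau_e$ agree modulo $J$. A pointed curve with formal coordinates is determined by the complement of the sections together with the expansion maps, since a function is regular at $p_e$ exactly when its expansion has no negative powers. Hence the reduction of $(X,\omega)$ modulo $J$ with respect to the coordinates $\tau_e$ is the given one. \qed

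\subsection{Proofs of Theorem~\ref{thm:local}(i) and Corollary~\ref{cor:trivalent}}
Set $I=p^\delta\varpi\ko$. By assumption $\pi_e\in I$ for all bounded $e$, so the residue functions of $\gamma$ and $\gamma_x$ agree on $\Star(x)$ modulo $c_xI$. By Lemma~\ref{lem:long}, $\gamma$ admits a refinement modulo $I$ if and only if every $\gamma_x$ does. The depth of $\gamma_x$ is at most $\delta$, and it is zero if $x$ is not inner. So Theorem~\ref{thm:local}(i) follows from Proposition~\ref{prop:reduction} and Corollary~\ref{cor:lifting}.

In the corollary, each $\tileta_x$ has one or two poles, since its three orders add up to $-2$. Place the marked points at $0,1,\infty$. The lifts of $\tileta_x$ with the same orders are then the forms $uz^i(1-z)^jdz$, where $i$ and $j$ are fixed and $u$ is a unit with a given reduction. If there is one pole, both these forms and $\gamma_x$ have zero residues, so $\gamma_x$ lifts. If there are two poles, define $\gamma_x$ using the edge at $z=1$. The residue of $uz^{-b}(1-z)^{-b'}dz$ at $0$ is $\binom{b+b'-2}{b-1}u$, and it determines the residue at $1$. This gives the stated condition. \qed

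\section{Optimality of the bounds}\label{sec:optimal}
All data in this section have genus zero and no boundary, so their lifts are forms on $\PP^1_k$.

\subsection{Three examples}
Let $q=p^\delta$ with $\delta\ge1$.

\subsubsection{Proof of Theorem~\ref{thm:optimal}(i)}
Take one vertex of level $0$ with the form $dz/z^q(z-1)^2$, legs at $0,1,\infty$, and $\Re=0$. The zero at $\infty$ has order $q$, so the depth is $\delta$. Over $\ko$ this form has residues $q$ and $-q$, so it defines a refinement modulo $q$. A lift would be a non-zero multiple of the same form, and its residues would not vanish. \qed

\subsubsection{Proof of Theorem~\ref{thm:optimal}(iii)}
Take one vertex of level $0$ with the form $dz/(z^{p+2}-z)$. It has a zero of order $p$ at $\infty$, and $p+2$ simple poles with residues $r_i=\pm1$. Choose $0\ne b\in I$, and prescribe the residues $r_1+b$, $r_2-b$, $r_3,\dots,r_{p+2}$. The same formula defines a refinement modulo $I$. A lift would be $\sum\Re(e_i)\,dz/(z-z_i)$ with distinct $z_i$, and the sums $S_l=\sum\Re(e_i)z_i^l$ would vanish for $l\le p$. However,
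$$S_1^p-S_p=(b^p-b)(z_1-z_2)^p\ne0.$$
So there is no lift. \qed

\subsubsection{Proof of Theorem~\ref{thm:local}(ii)}
Take a vertex of level $0$ with the form $dz/z^q(z-1)^2$ and a vertex of level $-(q+1)\lambda$ with the form $(1-s)\,ds/s^{q+2}$. Join $z=\infty$ to $s=0$ by an edge of length $\lambda$, and put legs at the other zeros and poles. Prescribe the residues $q$ and $-q$ at $z=0$ and $z=1$, and zero elsewhere. The same formulas over $k$ lift the two vertices. A lift of the whole datum would be
$$c\,\frac{(1-\epsilon z)\,dz}{z^q(z-1)^2},\qquad|c|=1,\quad\nu(\epsilon)=\lambda.$$
Its residue at $1$ is $c((q-1)\epsilon-q)$, which has absolute value $|\epsilon|>|q|$. So there is no lift. \qed

\subsection{Proof of Theorem~\ref{thm:optimal}(ii)}
We will construct infinitely many data with the same orders and residues on the legs, all of which admit refinements of the required precision. The following lemma then shows that only finitely many of them lift. It is known, see \cite{GT}, and we include the short proof.

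\begin{lem}\label{lem:finite}
If $\chara(k)=0$, then up to isomorphism there are finitely many forms on $\PP^1_k$ that have one zero and at least two poles, with given orders and residues.
\end{lem}
\begin{proof}
Write $\omega=C\prod(z-z_i)^{-b_i}dz$ with $z_1=0$ and $z_2=1$. The zero at $\infty$ has order $m=\sum b_i-2$. A tangent vector to a fiber of the residue map gives the form
$$\dot\omega=\Big(\dot C/C+\sum_{i\ge3}b_i\dot z_i/(z-z_i)\Big)\omega,$$
which has no residues. Its primitive that vanishes at $\infty$ has at most $m$ poles, counted with multiplicity, and a zero of order at least $m+1$. So $\dot\omega=0$, and the tangent vector is zero.
\end{proof}

\subsubsection{A truncated exponential}
Normalize $\nu$ so that $\nu(p)=1$. Choose a power $P\ge p$ of $p$ with $\frac{1-p/P}{p-1}\ge\nu(a)$, and a closed interval of positive length
$$\Delta\subset\Big(\frac{1-p/P}{p-1},\ \frac{1-1/P}{p-1}\Big).$$
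For $c\in k$ with $\nu(c)\in\Delta$, set
$$V(s)=\sum_{i=0}^{P-1}\frac{(cs)^i}{i!},\qquad\epsilon=\frac{P!}{c^P}.$$
By Legendre's formula, $\nu(P!)=\frac{P-1}{p-1}$ and $\nu(i!)\le i\,\frac{1-p/P}{p-1}$ for $i<P$. Hence $\|V-1\|$ and $|\epsilon|$ are bounded above by a constant less than $1$, and $|\epsilon|$ is bounded below, uniformly in $c$. For $l\in\ZZ$ set
$$W_l=-\sum_{j\ge1}\tbinom{-l-1}{j-1}\frac{(V-1)^j}j.$$
Then $V^{-l}=1+lW_l$, and
\begin{equation}\label{eq:W0}
W_0=-\log V=-cs+s^P/\epsilon+O(s^{P+1}).
\end{equation}
For $l\ge1$, the series $W_{-l}$ is a polynomial of degree at most $l(P-1)$.

Write $f\approx f'$ if $\|f-f'\|<|\varpi|$. There is $j_0\ge1$, independent of $l$ and $c$, such that the terms of $W_l$ with $j>j_0$ are $\approx0$. Set $i_0=j_0P$, so that the coefficients $[s^i]W_l$ with $i>i_0$ are $\approx0$. Every large enough power $r$ of $p$ has the following properties for all $c$:
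\begin{itemize}
\item $r>i_0+1$ and $1/(r+1)\approx1$;
\item $W_l\approx W_{l'}$ whenever $l\equiv l'\pmod r$;
\item $\epsilon^{-1}(1+\epsilon t)^{-r}\approx\epsilon^{-1}$.
\end{itemize}
Fix such an $r$, and set $q=Pr=p^\delta$, $M=q-1$ and $n=q+r$. Note that $\delta$ can be any large enough integer.

\subsubsection{Power sums}
For each $M$-th root of unity $\zeta$ set $z_\zeta=\zeta/V(\zeta^r)$. These are units with distinct reductions. With $t=1/z$, consider the form
$$\omega_0=\frac1M\sum_\zeta\zeta^{-n}\frac{dz}{z-z_\zeta}=-\sum_{l\ge0}S_l\,t^l\dlog,\qquad S_l=\frac1M\sum_\zeta\zeta^{l-n}V(\zeta^r)^{-l}.$$
All $S_l$ lie in $\ko$, $S_0=0$, and $S_n$ is a unit. We claim that
\begin{equation}\label{eq:sums}
\sum_{l=2}^{n-1}\frac{S_l}l\,t^l\approx\frac{t^r}\epsilon+t^{r+1}-ct^q.
\end{equation}

To see this, substitute $V^{-l}=1+lW_l$. The summand $1$ contributes only for $l=n-M=r+1$, where it gives $t^{r+1}/(r+1)$. The remaining part of $S_l/l$ is the sum of the coefficients $[s^i]W_l$ over all $i\ge1$ with $l+ri\equiv n\pmod M$. We may ignore $i>i_0$. Write $i=i_1P+i_2$ with $0\le i_2<P$. Then $ri\equiv i_1+ri_2\pmod M$ and $0<i_1+ri_2<M$, so there are two possibilities for $l$.
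\begin{enumerate}
\item $l=n-i_1-ri_2$. Then $W_l\approx W_{-i_1}$. If $i_1\ge1$, then $[s^i]W_{-i_1}=0$ by the degree bound. If $i_1=0$, then by \eqref{eq:W0} only $i=1$ contributes, and it gives $-ct^q$.
\item $l=r+1-i_1-ri_2$. Since $l\ge2$, we have $i_2=0$ and $i_1\ge1$, and $W_l\approx W_{1-i_1}$. If $i_1\ge2$, the coefficient vanishes by the degree bound. If $i_1=1$, then \eqref{eq:W0} gives $t^r/\epsilon$.
\end{enumerate}
This proves \eqref{eq:sums}.

\subsubsection{The data}
We cancel the first two terms of \eqref{eq:sums} by adding two poles without residues. Set
$$G=\frac1{\epsilon z(z+\epsilon)^{r-1}}=\epsilon^{-1}t^r(1+\epsilon t)^{1-r}\approx\frac{t^r}\epsilon+t^{r+1},\qquad\omega=\omega_0+d(G+S_1/z).$$
The form $\omega$ has simple poles at the points $z_\zeta$ with residues $\zeta^{-n}/M$, a pole of order $r$ at $-\epsilon$, and a pole at $0$. The last one has order exactly $2$, since $|\epsilon^{-r}|>|S_1|$. The total order of the poles is $n+1$. By \eqref{eq:sums}, on the disc $|t|<1$ we have
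$$\omega=\xi+df,\qquad\text{where }\ \xi=\Big(qc\,t^q-\sum_{l\ge n}S_lt^l\Big)\dlog\ \text{ and }\ \|f\|<|\varpi|.$$
The series $\xi/\dlog$ is unimodular. By Lemma~\ref{lem:moser} and \eqref{eq:theta}, $\omega=\xi^w$ on an annulus $\rho<|t|<1$ for some $w$ with $\|w\|_\rho<1$.

Glue the disc $|z|<1/\rho$ to a disc $|\tau|<1$ by $\tau=t(1+w)$. We obtain a proper curve of genus zero with a form $\omega'$ that equals $\omega$ on the first disc and $\xi(\tau)$ on the second. The second disc contains $n-1$ zeros of $\omega'$, so it contains all of them.

Let $\Gamma$ be the skeleton spanned by the poles and the point $\tau=0$. Its vertices are the maximal points of the discs $|z|\le1$ and $|z|\le|\epsilon|$, and they are joined by an edge of length $\nu(\epsilon)$. Apply the construction of \S\ref{sec:reduction}, setting $n_e=n$ on the leg $e$ that ends at $\tau=0$. All the conditions hold over $\ko$, except for the matching condition on this leg, which fails only because of the term $qc\,\tau^q$. We therefore obtain a datum $\gamma_c$ together with a refinement modulo $qc$. Since $\nu(c)\ge\nu(a)$, it can be truncated modulo $p^\delta a$. The two vertex forms have one zero each, of orders $q+r-1$ and $r$, so $\gamma_c$ has depth $\delta$.

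The orders and the residues on the legs of $\gamma_c$ do not depend on $c$. On the other hand, the length $\nu(\epsilon)=\nu(P!)-P\nu(c)$ takes infinitely many values, and it is determined by any lift of $\gamma_c$. By Lemma~\ref{lem:finite}, $\gamma_c$ can lift for only finitely many values of $\nu(c)$. \qed

\end{document}
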